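\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\bd}{\mathbf d}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{Super-connections and the graph projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nistor's theorem that the Chern character of a
super-connection computes the Connes--Karoubi character of the index, for
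operators with a functional calculus and possibly no spectral gap. On the
doubled space the graph projection commutes with the operator, and a dilation
contracts it to a constant. The theorem follows from one application of the
transgression formula and from continuity at time zero. No cyclic homology
group is computed and no parametrix is used.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper returns to the main theorem of Nistor's article \cite{Ni}, a higher
form of the McKean--Singer formula. The question is how to compute by heat
kernels the characteristic numbers of the index of a family $D$ of odd
operators, parametrized by a possibly non-commutative space.

Let $v$ be the grading operator, let $h(x)=\exp(-x^2)$, and let $g$ be a smooth
odd function with $g^2=h(1-h)$. The index of $D$ is the class $[e_0]-[p]$, where
\[
e_0=(1+v)/2,\qquad p=e_0-h(D)v+g(D).
\]
The idempotent $p$ is the graph, or Wassermann, projection; see \cite{CM}.
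Given a connection $\nabla$ and a closed supertrace $\tau$, Quillen's formalism
\cite{Q1} suggests that
\[
\tau\bigl(\exp(-(D+\nabla)^2)\bigr)=\langle\tau,\ch(\Ind(D))\rangle .
\]
For families over a compact manifold Bismut \cite{Bi} proved this by reduction
to operators with a spectral gap. In finite dimensions Quillen \cite{Q2} related
the left side to the graph of $D$ through the Cayley transform.

Nistor proved the formula assuming only a functional calculus. He expands the
exponential in a completed algebra of universal forms, and shows by a
combinatorial argument that its components are cyclic cycles. He computes the
relevant cyclic homology, which is one-dimensional, and finds the constant of
proportionality from an example.

Two later arguments, given in geometric settings, are the closest to ours.
Gorokhovsky and Lott \cite[Section 5]{GL} write the character of the index as
that of an auxiliary connection. They deform this connection to the
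super-connection, arranging the terms so that the operators under the trace stay
uniformly smoothing. (Their \'etale groupoids fall outside Nistor's hypotheses,
and we claim nothing about them.) Benameur and Gorokhovsky
\cite[Section 4.2]{BG} double the bundle and the super-connection, build an
idempotent from a parametrix, and compare the two characters by means of maps of
cyclic complexes. The doubling used below occurs in \cite{BG}. The plan of a
direct comparison by deformation is due to these two papers.

We prove Nistor's theorem in its full generality as Theorem \ref{main}. The
argument is as follows. Add to the underlying space a copy with the opposite
grading. On the sum, the even idempotents
\[
q_r=\begin{pmatrix}h(rD)&g(rD)\\ g(rD)&1-h(rD)\end{pmatrix},\qquad
q_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
q_\infty=\begin{pmatrix}0&0\\0&1\end{pmatrix}
\]
commute with $D\oplus D$. Put $E(q,u)=q\exp(-(uD+q\nabla q)^2)$. For $u>0$ the
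heat operator makes $E(q_r,u)$ summable, even at $r=0$, so its supertrace
depends on neither $r$ nor $u$. In even degrees this gives
\[
2\,\tau\bigl(\exp(-(D+\nabla)^2)\bigr)
=\Str\bigl(E(q_0,u)-E(q_\infty,u)\bigr)
=\Str\bigl(E(q_1,u)-E(q_\infty,u)\bigr).
\]
Since $q_1-q_\infty$ is itself summable, we may put $u=0$ in the last
expression. It then becomes twice the Chern character of the index.

Thus Quillen's transgression formula is used once, and only where every term
contains a Gaussian. The homology computation and the combinatorics of
\cite{Ni} disappear. Unlike \cite{GL,BG}, we need no parametrix and no
transgression or chain homotopy between a connection and a super-connection.
The only estimate is Lemma \ref{dilation}. From \cite{Ni} we take definitions
but no results.

The formula printed in \cite{Ni} needs three corrections of normalization. Its
variable $st$ should be $s\sqrt t$, a sign $(-1)^m$ is missing, and the
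displayed definition of the cocycle has an extra factor $2$. Also, in the
assertion about graded algebras the trace must be understood to be homogeneous.
The example at the end of the paper shows that these adjustments are forced.

\section{Cycles and supertraces}

In this section we recall the cocycle that appears in the theorem, and rewrite
it using $2\times2$ matrices. The parity of $a$ is denoted by $\partial a$, and
all commutators are graded. As in \cite{Ni}, algebras are locally convex, and the
given morphisms and traces are continuous. A \emph{differential} is an odd
derivation of square zero.

\begin{definition}[Connes]\label{cycle}
A \emph{cycle} $(\Omega,\nabla,\tau)$ consists of a filtered superalgebra
$\Omega=F_0\Omega\supset F_{-1}\Omega\supset\cdots$, an odd derivation $\nabla$
with $\nabla F_{-k}\Omega\subset F_{-k-1}\Omega$, and a supertrace $\tau$ with
$\tau\circ\nabla=0$. One requires $\nabla^2$ to be the commutator with a
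$\nabla$-constant multiplier, the curvature.
\end{definition}

As in \cite{Ni}, we take $\tau$ to be even, that is, zero on odd elements, and
we fix $m$ with $\tau(F_{-2m-1}\Omega)=0$.

Both sides of the theorem are defined through a construction of Connes
\cite{Co}. It embeds $\Omega$ in a filtered superalgebra
$\tilde\Omega=\Omega\oplus\Omega X\oplus X\Omega\oplus X\Omega X$, which has a
differential $d$ and an even supertrace $\tilde\tau$ extending $\tau$, such that
\begin{equation}\label{tilde}
dF_{-k}\tilde\Omega\subset F_{-k-1}\tilde\Omega,\qquad
\tilde\tau\circ d=0,\qquad \tilde\tau(F_{-2m-1}\tilde\Omega)=0 .
\end{equation}
We call the cycle \emph{graded} if the filtration comes from a grading
$\Omega=\bigoplus\Omega^k$, the connection and the curvature have degrees $1$
and $2$, and $\tau$ is concentrated in degree $2m$. In that case $\tilde\Omega$
is graded with $X$ in degree $1$, the differential has degree $1$, and
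$\tilde\tau$ is concentrated in degree $2m$. Nothing else about $\tilde\Omega$
enters the proof.

Let $A=\Omega/F_{-1}\Omega$ and $A\rtimes\Z_2=A\oplus Av$, where $v^2=1$ and
$vav=(-1)^{\partial a}a$. The cyclic cocycle on $A\rtimes\Z_2$ associated with
the cycle is given, for $n=2m$, by
\begin{equation}\label{psi}
\psi^\tau(a_0v^{i_0},\dots,a_nv^{i_n})
=(-1)^{\mu+\nu}\,\tilde\tau(a_0\,da_1\cdots da_n)
\end{equation}
if $\sum\partial a_j$ is even and $\sum i_j$ is odd, and by $0$ otherwise. Here
\[
\mu=\sum_j(n-j)\,\partial a_j,\qquad \nu=\sum_{j<l}i_j\,\partial a_l .
\]
On the right of \eqref{psi} the $a_j$ are lifted to $\Omega$. By \eqref{tilde}
the choice of lifts does not matter.

We use two standard facts from \cite{Co}.
\begin{itemize}
\item[(C1)] If $S$ is a supertrace on a differential superalgebra and
$S\circ d=0$, then $S(c_0\,dc_1\cdots dc_n)$ is a cyclic cocycle on the
subalgebra of even elements.
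\item[(C2)] A cyclic $2k$-cocycle $\chi$ on an algebra $C$ defines a
homomorphism $\chi_*:K_0(C)\to\C$, the Connes--Karoubi character. It is natural
for algebra morphisms, unital or not, and $\chi_*[q]=\chi(q,\dots,q)/k!$ for an
idempotent $q\in C$.
\end{itemize}

Now let $(\cB,d)$ be a unital differential superalgebra and $\cJ$ a differential
ideal. By a \emph{closed trace on $(\cB,\cJ)$} we mean an even linear form $T$
on $\cJ$ that vanishes on $d\cJ$ and on $[\cB,\cJ]$.

Give $M_2(\cB)$ the ordinary matrix product. Write $a^{(ij)}$ for the matrix
whose only entry is $a$, in position $(i,j)\in\{0,1\}^2$, and give it the parity
$\partial a+i+j$. Put
\[
\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\bd\xi=\gamma\,d\xi,\quad \Str\xi=T(\xi_{00})-T(\xi_{11}),
\]
where $d$ acts on each entry. An element $a\in\cB$ also stands for the matrix
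$\diag(a,a)$.

\begin{lemma}\label{double}
(i) The map $\bd$ is a differential, and $\Str$ is a closed trace on
$(M_2(\cB),M_2(\cJ))$.

(ii) The formula $\pi(av^i)=a\,\sigma^{\partial a}(-\gamma)^i$ defines a
morphism from $\cB\rtimes\Z_2$ to the even part of $M_2(\cB)$. For even $n$ and
$b_j\in\cJ\rtimes\Z_2$,
\[
\Str\bigl(\pi(b_0)\,\bd\pi(b_1)\cdots\bd\pi(b_n)\bigr)=-2\,\psi_n(b_0,\dots,b_n),
\]
where $\psi_n$ is defined by \eqref{psi} with $T$ in place of $\tilde\tau$.
\end{lemma}

\begin{proof}
(i) Let $\xi=a^{(ij)}$ and $\eta=b^{(jl)}$. Then
\[
\bd(\xi\eta)=(-1)^i\bigl(da\,b+(-1)^{\partial a}a\,db\bigr)^{(il)}
=(\bd\xi)\eta+(-1)^{\partial a+i+j}\xi\,\bd\eta .
\]
For the trace property it suffices to take $l=i$ and $\partial a=\partial b$,
since in all other cases both products have supertrace zero. Then
$\Str(\xi\eta)=(-1)^iT(ab)$ and $\Str(\eta\xi)=(-1)^{j+\partial a}T(ab)$. These
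differ by the required sign
$(-1)^{\partial a+i+j}=(-1)^{\partial\xi\,\partial\eta}$. The other assertions
are clear.

(ii) The map $\pi$ is a morphism because $\sigma$ and $\gamma$ are anticommuting
involutions. Take $b_j=a_jv^{i_j}$. Moving to the left the $n$ factors $\gamma$
that come from $\bd$ produces the sign $(-1)^\mu$. Moving to the right the
factors $(-\gamma)^{i_j}$ produces $(-1)^\nu$. As $\gamma^n=1$, the product
equals
\[
(-1)^{\mu+\nu}\,a_0\,da_1\cdots da_n\;
\sigma^{\sum\partial a_j}(-\gamma)^{\sum i_j}.
\]
Finally, $\tr(\gamma\sigma^k(-\gamma)^l)$ is $-2$ if $k$ is even and $l$ is odd,
and is $0$ otherwise.
\end{proof}

\section{Symbols and universal forms}

In this section we describe the forms on which the trace is defined, and the
families of forms that may be integrated under it.

Let $\Sigma^{(k)}$, $k\ge0$, and $\cD_\epsilon$, $\epsilon>0$, be the Fr\'echet
spaces of smooth functions on $\R$ defined respectively by the seminorms
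\[
\sup_x\,(1+|x|)^{j-k}|f^{(j)}(x)|,\qquad
\Bigl(\int\exp(\epsilon x^2)\,|f^{(j)}(x)|^2dx\Bigr)^{1/2},\qquad j\ge0 .
\]
Let $\Sigma^{(\infty)}=\bigcup\Sigma^{(k)}$ and $\cD=\bigcup\cD_\epsilon$, with
the inductive limit topologies. Functions are graded by their parity under
$x\mapsto-x$. The inclusion $\cD_\epsilon\subset\Sigma^{(0)}$ is continuous, and
so are the products
\begin{equation}\label{products}
\Sigma^{(k)}\times\Sigma^{(l)}\to\Sigma^{(k+l)},\qquad
\Sigma^{(k)}\times\cD_\epsilon\to\cD_{\epsilon/2}.
\end{equation}
The functions $h$ and $g$ of the introduction lie in $\cD$. We write $x$ for the
identity function and $e$ for the constant function $1$, and we put
$f_r(x)=f(rx)$. In particular $h_0=e$ and $g_0=0$.

\begin{lemma}\label{dilation}
For $f\in\Sigma^{(0)}$, the map $r\mapsto f_r$ is continuous from $[0,\infty)$
to $\Sigma^{(1)}$. The map $r\mapsto h_r$ is continuous from
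$[\sqrt\epsilon,\infty)$ to $\cD_\epsilon$.
\end{lemma}

\begin{proof}
For $L\ge1$ and $0\le r\le L$ we have
\[
|(f_r)^{(j)}(x)|\le C_j\,r^j(1+r|x|)^{-j}\le C_jL^j(1+|x|)^{-j}.
\]
So $(1+|x|)^{j-1}(f_r)^{(j)}(x)$, which is continuous in $(r,x)$, tends to $0$
as $|x|\to\infty$, uniformly for $r\le L$. This proves the first assertion. The
second follows from dominated convergence.
\end{proof}

The first assertion, for $f=h$, also appears in \cite{Ni}.

Let $\cU=\prod_{n\ge0}\cU^n$ be the completed universal differential
superalgebra of $C^\infty(\R)$, with an adjoined unit $1\ne e$. Thus
\[
\cU^n=(\C1\oplus C^\infty(\R))\hot C^\infty(\R)^{\hot n},
\]
where $f_0\otimes\dots\otimes f_n$ stands for $f_0\,df_1\cdots df_n$ and $\hot$
is the completed projective tensor product. We call $n$ the \emph{degree}.

A \emph{block} is a Fr\'echet space $V_0\hot\cdots\hot V_n$ in which each $V_j$
is some $\Sigma^{(k)}$ or some $\cD_\epsilon$; we also allow $V_0=\C1$. A block
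is \emph{summable} if at least one factor is a $\cD_\epsilon$. Every block maps
continuously to $\cU$. Let $\cB$ be the span of the images of all blocks, and
let $\cJ=\bigoplus\cJ^n$ be the span of the images of the summable ones.
Nistor's completion of the algebra $\Omega^*(\cD)$ of universal forms over $\cD$
is $\overline\Omega=\prod\cJ^n$, where $\cJ^n$ carries the inductive topology
defined by its blocks.

Let $K$ be a compact set of parameters. Call a family $K\to\cU$
\emph{admissible} if it is a finite sum of families that lift to continuous maps
from $K$ to blocks. Call it \emph{summable} if these blocks can be chosen
summable. For matrices the terms apply to each entry. We shall use three rules.
\begin{itemize}
\item[(a)] Admissible families form a differential algebra, in which the
summable ones form a differential ideal. This follows from the Leibniz rule and
\eqref{products}. In particular $\cJ$ is a differential ideal of $\cB$.
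\item[(b)] A family that is summable near each point of $K$ is summable, as one
sees using a partition of unity.
\item[(c)] Both classes are preserved by integration over a simplex of
parameters. If $T$ is a continuous linear form on $\overline\Omega$ and $\xi$ is
summable, then $T(\xi)$ is continuous and $T(\int\xi)=\int T(\xi)$. Indeed, the
integrals can be taken in the blocks.
\end{itemize}

\begin{definition}[Nistor]\label{finite}
A \emph{generalized $\theta$-summable Fredholm operator} in $A$ is a morphism of
superalgebras $D:\cD\to A$. The cycle is \emph{finite summable} over $D$ if a
morphism of superalgebras $\cD\to\Omega$ lifting $D$ is given, and the induced
morphism $\Omega^*(\cD)\to\tilde\Omega$ has a continuous extension
$\overline D:\overline\Omega\to\tilde\Omega$. For a graded cycle $A=\Omega^0$,
and the lift is $D$ itself.
\end{definition}

We fix such data and put $T=\tilde\tau\circ\overline D$. Let $T_n(\xi)$ be the
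value of $T$ on the component of $\xi$ of degree $n$. Nistor requires in
addition that $T$ vanish on $[\Sigma^{(\infty)},\overline\Omega]$. The next
lemma shows that this is automatic.

\begin{lemma}\label{trace}
Each $T_n$ is a closed trace on $(\cB,\cJ)$, and $T_n=0$ for $n>2m$. If the
cycle is graded, then $T_n=0$ for all $n\ne2m$.
\end{lemma}

\begin{proof}
For forms in $\Omega^*(\cD)$ the required identities are properties of
$\tilde\tau$. In general, by continuity on blocks, it suffices to check them on
elementary tensors. Replace every function $f$ in such a tensor by $fh_r$,
$0\le r\le1$. By Lemma \ref{dilation} this gives an admissible family, which is
summable if the tensor has a factor in $\cD$. For $r>0$ all the functions lie in
$\cD$, so the identities hold. By (c) they hold at $r=0$.
\end{proof}

From now on we divide out the forms of degree greater than $2m$, keeping the
same notation. Then $\overline\Omega=\cJ$ and $T=\sum_{n\le2m}T_n$. Moreover
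$\cU$ is a projective limit of Banach algebras, obtained by replacing
$C^\infty(\R)$ with $C^k([-k,k])$. The exponential series and Duhamel's formulas
are therefore valid in $\cU$ and in $M_2(\cU)$. All exponentials and derivatives
below are taken there. We write $\Str_n$ for the matrix supertrace associated
with $T_n$.

\section{The character of the index}

In this section we express both sides of the theorem through the even
idempotents
\[
q_r=\begin{pmatrix}h_r&g_r\\ g_r&e-h_r\end{pmatrix}\quad(0\le r\le1),\qquad
q_\infty=\begin{pmatrix}0&0\\0&e\end{pmatrix}
\]
of $M_2(\cB)$. They commute with the odd element $x=\diag(x,x)$. Also
$q_0=\diag(e,0)$ and $q_1-q_\infty\in M_2(\cD)$.

We begin with the index. Let $\cD^+=\cD\oplus\C e$, and consider in
$\cD^+\rtimes\Z_2$ the idempotents $e_0=(e+ev)/2$ and $p=e_0-hv+g$. They agree
modulo the ideal $\cD\rtimes\Z_2$, and the quotient map splits. So $[e_0]-[p]$
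comes from a unique class $\iota\in K_0(\cD\rtimes\Z_2)$.

\begin{definition}[Nistor]
The \emph{index} of $D$ is $\Ind(D)=D_*(\iota)\in K_0(A\rtimes\Z_2)$.
\end{definition}

Let $\psi_{2k}$ be the cochain on $\cD\rtimes\Z_2$ defined by \eqref{psi}, with
$n=2k$ and with $T$ in place of $\tilde\tau$. Then $\psi_{2m}=D^*\psi^\tau$.

\begin{lemma}\label{index}
For $0\le k\le m$ the cochain $\psi_{2k}$ is a cyclic cocycle, and
\[
2\,(\psi_{2k})_*(\iota)
=\frac1{k!}\Str_{2k}\bigl(q_1(\bd q_1)^{2k}-q_\infty(\bd q_\infty)^{2k}\bigr).
\]
\end{lemma}

\begin{proof}
The pairs $(\xi,\xi')$ of elements of $M_2(\cB)$ with $\xi-\xi'\in M_2(\cJ)$
form a differential superalgebra. On it $\Str_{2k}(\xi-\xi')$ is a closed
supertrace, because
$[\xi,\eta]-[\xi',\eta']=[\xi-\xi',\eta]+[\xi',\eta-\eta']$. Let $\chi$ be the
cyclic $2k$-cocycle on the even pairs given by (C1).

For $b\in\cD^+\rtimes\Z_2$, let $b_\infty$ be obtained by replacing each
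function by its constant limit at infinity. The morphism
$b\mapsto(\pi(b),\pi(b_\infty))$ sends $e_0$ to $(q_\infty,q_\infty)$ and $p$ to
$(q_1,q_\infty)$. By Lemma \ref{double}, its restriction to $\cD\rtimes\Z_2$
pulls $\chi$ back to $-2\psi_{2k}$. Hence, by (C2),
\[
-2\,(\psi_{2k})_*(\iota)=\chi_*[(q_\infty,q_\infty)]-\chi_*[(q_1,q_\infty)].
\]
Here $\chi_*[(q_\infty,q_\infty)]=0$, and $\chi_*[(q_1,q_\infty)]$ is the right
side of the formula in the lemma.
\end{proof}

We turn to the exponential. The universal connection is
$\nabla=e\circ d\circ e$, and the exponential of $-(ux+z\nabla)^2$ is
\[
H(u,z)=e\exp\bigl(-u^2x^2-uz\,e(dx)e-z^2e\,de\,de\bigr)\in\cU .
\]
Its component of degree $n$ is $z^n$ times that of $H(u,1)$. Similarly, for
$q=q_r$ or $q=q_\infty$ and for $u,y\ge0$, put
\[
R=q\bigl(u^2x^2+u\,\bd x+(\bd q)^2\bigr)q,\qquad
E_y(q,u)=q\exp(-yR),\qquad E=E_1 .
\]
Since $\bd$ acts as $d$ on the first row and as $-d$ on the second,
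\begin{equation}\label{ends}
E(q_0,u)=\diag(H(u,1),0),\qquad E(q_\infty,u)=\diag(0,H(u,-1)).
\end{equation}

\begin{lemma}\label{summable}
(i) The family $E_y(q_r,u)$ is admissible on every compact set of parameters
$(y,r,u)$. It is summable on those on which $y>0$ and $u>0$.

(ii) The family $E(q_1,u)-E(q_\infty,u)$ is summable on the closed interval
$0\le u\le1$.
\end{lemma}

\begin{proof}
Write $R=u^2x^2q+N$, where $N=q(u\,\bd x+(\bd q)^2)q$ has only components of
positive degree. Since $q$ commutes with $x$, Duhamel's expansion reads
\begin{equation}\label{duhamel}
E_y(q,u)=\sum_{k=0}^{2m}(-y)^k\int_{\Delta_k}
q\,h_{u\sqrt{yt_0}}\,N\,h_{u\sqrt{yt_1}}\cdots N\,h_{u\sqrt{yt_k}}\;dt ,
\end{equation}
where $\Delta_k=\{t_j\ge0,\ t_0+\dots+t_k=1\}$ has volume $1/k!$. Every factor
is admissible by Lemma \ref{dilation}. At each point of $\Delta_k$ some $t_j$ is
positive. If $y,u>0$, the corresponding Gaussian is summable near that point.
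Rules (a)--(c) now give (i).

Replacing $q_1$ by $q_\infty$ in \eqref{duhamel} changes $q$ and $N$ by summable
families, and leaves the Gaussians unchanged. Rules (a) and (c) give (ii).
\end{proof}

By \eqref{ends} it follows that $H(u,z)\in\overline\Omega$ for $u>0$.

\begin{definition}\label{exp}
For $t>0$ and $s\in\R$ we put
\[
\exp(-t(D+s\nabla)^2)=\overline D\bigl(H(\sqrt t,s\sqrt t)\bigr),
\]
modulo the terms of degree greater than $2m$, on which the trace vanishes. Thus
$\tau(\exp(-t(D+s\nabla)^2))=T(H(\sqrt t,s\sqrt t))$.
\end{definition}

This is the definition of \cite{Ni}, where $H(\sqrt t,s\sqrt t)$ is introduced
through its Duhamel expansion.

The next lemma is Quillen's transgression argument \cite{Q1}, applied to a
moving idempotent.

\begin{lemma}\label{constant}
The number $\Str_nE(q_r,u)$ is independent of $r\in[0,1]$ and $u>0$.
\end{lemma}

\begin{proof}
Let $(r,u)$ run along a segment in $[0,1]\times(0,\infty)$, and denote the
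derivative along it by a dot. Put $q=q_r$ and
\[
\Gamma=(2q-1)\,\bd q,\quad \alpha=ux+\Gamma,\quad
\delta=\bd+[\alpha,\,\cdot\,],\quad G=\bd\alpha+\alpha^2 .
\]
As for any odd $\alpha$, the odd derivation $\delta$ satisfies
\[
\delta^2=[G,\,\cdot\,],\qquad \delta G=0,\qquad \dot G=\delta\dot\alpha .
\]
From $q^2=q$ we get $[\Gamma,q]=-\bd q$, $q\Gamma q=0$ and
$\bd\Gamma+\Gamma^2=(\bd q)^2$. Since $x$ commutes with $q$, it follows that
$\delta q=0$ and $qGq=R$. Hence $G$ commutes with $q$, and
$E_y=q\exp(-yG)q$ satisfies $\delta E_y=0$.

Differentiate $E=q\exp(-G)q$. Duhamel's formula and the identity $q\dot qq=0$
give
\begin{align*}
\dot E&=\dot qE+E\dot q-\int_0^1E_y\,(\delta\dot\alpha)\,E_{1-y}\,dy\\
&=[[\dot q,q],E]-\bd\beta-[\alpha,\beta],
\qquad\text{where }\ \beta=\int_0^1E_y\,\dot\alpha\,E_{1-y}\,dy .
\end{align*}
The entries of $\dot q$ are constant multiples of $x\,(h')_r$ and $x\,(g')_r$.
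So $q$, $\dot q$, $\alpha$ and $\dot\alpha$ are admissible by Lemma
\ref{dilation}. By Lemma \ref{summable}(i), $E$ is summable. So is $\beta$,
because at each point one of $y$ and $1-y$ is positive. Therefore $\dot E$ is
summable, and $\Str_n\dot E=0$ because $\Str_n$ is a closed trace. Integrating
along the segment, which (c) permits, proves the lemma.
\end{proof}

We can now prove Nistor's theorem.

\paragraph{Hypotheses.} The data are:
\begin{enumerate}
\item a cycle $(\Omega,\nabla,\tau)$ whose even supertrace vanishes on
$F_{-2m-1}\Omega$, with the associated cocycle $\psi^\tau$ of \eqref{psi};
\item a generalized $\theta$-summable Fredholm operator
$D:\cD\to A=\Omega/F_{-1}\Omega$, over which the cycle is finite summable
(Definition \ref{finite}).
\end{enumerate}

\begin{theorem}[Nistor]\label{main}
There is a polynomial $P(z)=\sum_{n=0}^{2m}c_nz^n$, with coefficients
independent of $s$ and $t$, such that for all $t>0$ and $s\in\R$
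\[
\tau\bigl(\exp(-t(D+s\nabla)^2)\bigr)=P(s\sqrt t)
=(-s^2t)^m\,\psi^\tau_*(\Ind(D))+\text{lower order terms}.
\]
More precisely, $c_{2k}=(-1)^k(\psi_{2k})_*(\iota)$ for $0\le k\le m$. If the
cycle is graded, all the lower order terms vanish.
\end{theorem}

\begin{proof}
By \eqref{ends} and Lemma \ref{constant}, the number
\[
c_n=T_n(H(u,1))=\Str_nE(q_0,u)=\Str_nE(q_1,u)
\]
does not depend on $u>0$. Hence $T(H(u,z))=\sum c_nz^n$, which gives the first
equality.

Again by \eqref{ends}, $\Str_{2k}E(q_\infty,u)=-T_{2k}(H(u,-1))=-c_{2k}$. So
\[
2c_{2k}=\Str_{2k}\bigl(E(q_1,u)-E(q_\infty,u)\bigr)\qquad\text{for all }u>0 .
\]
By Lemma \ref{summable}(ii) and (c), the right side is continuous at $u=0$. The
component of degree $2k$ of $E(q,0)$ is $(-1)^kq(\bd q)^{2k}/k!$. Lemma
\ref{index} therefore gives $c_{2k}=(-1)^k(\psi_{2k})_*(\iota)$. For $k=m$ this
is $(-1)^m\psi^\tau_*(\Ind(D))$, since $\psi_{2m}=D^*\psi^\tau$.

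If the cycle is graded and $n\ne2m$, then $T_n=0$ by Lemma \ref{trace}, and so
$c_n=0$.
\end{proof}

We end with the Chern--Weil example also considered in \cite{Ni}. It plays no
part in the proof, but it accounts for the corrections listed in the
introduction.

Let $Y$ be a compact manifold and $\Omega=M_l(\Omega^*(Y))$, with the de Rham
differential. Let $\tau(\xi)=\langle\tr\xi,c\rangle$ for a closed current $c$ of
dimension $2m$. Take an idempotent $p_0\in M_l(C^\infty(Y))$ and put
$D(f)=f(0)p_0$. Then $x$ acts as $0$ and $e$ as $p_0$, so Definition \ref{exp}
gives
\[
\tau\bigl(\exp(-t(D+s\nabla)^2)\bigr)
=\tau\bigl(p_0\exp(-s^2t\,p_0\,dp_0\,dp_0)\bigr)
=\frac{(-s^2t)^m}{m!}\,\tau\bigl(p_0(dp_0)^{2m}\bigr).
\]
The index is $[p_0(1+v)/2]-[p_0(1-v)/2]$, and \eqref{psi} gives
\[
\psi^\tau_*(\Ind(D))=\frac1{m!}\,\tau\bigl(p_0(dp_0)^{2m}\bigr).
\]
This is also the value found in the closing example of \cite{Ni}. The displayed
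definition of the cocycle there has $2\psi^\tau$ on the left of \eqref{psi}, and
would give half of it. Comparing the two formulas above shows that the variable
must be $s\sqrt t$ and the sign $(-1)^m$. Finally, if $m>0$, adding a point mass
to $c$ adds the rank of $p_0$ at that point to the constant term of $P$. So the
last assertion of the theorem does require $\tau$ to be concentrated in degree
$2m$.

\end{document}
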